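\documentclass[11pt,a4paper]{article}

\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{booktabs}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ms}[1]{\{\!\{\,#1\,\}\!\}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\ord}{ord}
\newcommand{\MPS}{Matou\v{s}ek, P\v{r}\'{\i}v\v{e}tiv\'{y} and \v{S}kovro\v{n}}

\title{$k\log_2(2n)$ sorted projections determine any $n$ points in $\R^k$}
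\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Let $m_k(n)$ be the least number of directions in $\R^k$ whose sorted
projections determine every multiset of $n$ points.  It is known that
$m_k(n)>(k-1)\log_2n$.  Lester and S{\o}rensen recently proved that
$m_k(n)=O(k\log n\,\log\log n)$ and asked whether the factor $\log\log n$ is
needed, a question that was open even in the plane.  We show that almost every
choice of $\lfloor k\log_2(2n)\rfloor$ directions suffices.  So
$m_k(n)=\Theta(k\log n)$, and the two bounds have asymptotic ratio $k/(k-1)$.
For $1000$ points in the plane the upper bound falls from $133$ to $21$.  The
proof is an entropy argument over a valued field, and it also gives explicit
integer directions, $O(k\log n)$ of which suffice.  It works in every
characteristic.  In characteristic two it is exact for generic directions when
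$n\ge8$ is a power of two, and over $\R$ the inequality behind it is
asymptotically sharp.  We also show that $m_k(n)/\log_2n$ tends to a limit that
is strictly larger than $k-1$, and we close the logarithmic gap in a theorem of
Hair and Sahai on list recovery.
\end{abstract}

\section{Introduction}
\label{sec:intro}

\subsection{The problem}

Fix $k\ge2$.  A \emph{direction} is a nonzero vector $d\in\R^k$, and a finite
multiset $X$ of points has the \emph{projection}
$\pi_dX:=\ms{x\cdot d:x\in X}$, which may be recorded as a sorted list.
Following Lester and S{\o}rensen \cite{LS}, we say that a list
$D=(d_1,\dots,d_m)$ of directions \emph{separates} multisets of size $n$ if no
two different multisets of $n$ points have equal projections on every $d_j$.
The length of a shortest such list is $m_k(n)$.  The list is chosen first, and
it must then serve all multisets of that size.

The question has two sources.  In machine learning, sorted projections encode
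an unordered collection of vectors as a single vector, and this encoding is
bi-Lipschitz as soon as it is injective \cite{BHS}.  In discrete tomography,
the projections of a planar set are its X-rays, and one wants to know how many
X-rays identify it \cite{BL,MPS}.

\subsection{What is already known}

\begin{itemize}[leftmargin=*,itemsep=2pt]
\item \emph{Lower bounds.}  The vertices of a parallelepiped, split by parity,
  show that $m_k(n)\ge(k-1)\lfloor\log_2(2n)\rfloor+1$
  \cite[Theorem~5]{DWTLB}; see \cite{BL} for $k=2$.  This is raised by one for
  some $n$ in \cite[Theorem~1.2]{LS}.  In the plane,
  $m_2(n)>5\log_{12}(2n)-5$ \cite[Theorem~1.3]{LS}.
\item \emph{General position.}  Any $(k-1)n+1$ directions in general position
  suffice \cite{Renyi,HSW,DWTLB}.  For rational directions in the plane, Alpers
  \cite{Alpers} has recently shown that $(3+o(1))\sqrt n$ distinct ones
  determine every lattice set of $n$ points.
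\item \emph{Almost every list.}  \MPS{} \cite{MPS} proved that
  $m_2(n)=O(\log n\,\log\log n)$.  Hair and Sahai \cite{HS} extended their
  method to higher dimensions in work on codes.  By sharpening that extension,
  Lester and S{\o}rensen \cite[Theorem~1.1]{LS} obtained
  $m_k(n)=O(k\log n\,\log\log n)$, the best upper bound that we know of.
\end{itemize}
Among the questions in \cite[Section~7]{LS} are whether $m_k(n)=O(k\log n)$,
whether some simple explicit list of $O(k\,\mathrm{polylog}\,n)$ directions
works, and whether their planar lower bound is the truth, which would give
$m_2(n)=5\log_{12}n+O(1)$.  We answer the first two positively and the third
negatively.

\subsection{What we will show}

The definitions above make sense over any field $F$.  We call a list of
directions in $F^k$ \emph{algebraically independent} if its $mk$ coordinates
are algebraically independent over the prime field of $F$.  There are only
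countably many integer polynomials, so almost every real list, in the sense of
Lebesgue measure, has this property.

\paragraph{Upper bounds.}

\begin{theorem}[Logarithmically many directions]
\label{thm:main}
Let $k\ge2$ and $n\ge1$.  Over any field, every algebraically independent list
of at least $\lfloor k\log_2(2n)\rfloor$ directions separates multisets of size
$n$.  In particular almost every real list of that length does, and
\[
  (k-1)\lfloor\log_2(2n)\rfloor+1\;\le\;m_k(n)\;\le\;\lfloor k\log_2(2n)\rfloor .
\]
\end{theorem}

The left-hand inequality is the known one.  Thus $m_k(n)=\Theta(k\log n)$
uniformly in $k,n\ge2$, and $m_k(n)=(1+o(1))\,k\log_2n$ when $k$ and $n$ both
tend to infinity.  In the plane, almost every list of $m$ directions determines
all multisets of size less than $2^{(m-1)/2}$, where \cite{MPS} had
$2^{cm/\log m}$.  The theorem beats the bound $(k-1)n+1$ in every dimension once
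$n\ge7$.  Table~\ref{tab:numbers} gives some values.

\begin{table}[ht]
\centering
\begin{tabular}{@{}llrrrr@{}}
  \toprule
  & & $n=10^2$ & $10^3$ & $10^4$ & $10^6$\\
  \midrule
  $k=2$ & lower bound \cite{LS} & $11$ & $16$ & $20$ & $29$\\
        & Theorem~\ref{thm:main} & $15$ & $21$ & $28$ & $41$\\
        & upper bound \cite{LS} & $82$ & $133$ & $189$ & $310$\\
  \addlinespace
  $k=3$ & lower bound \cite{DWTLB,LS} & $16$ & $22$ & $29$ & $42$\\
        & Theorem~\ref{thm:main} & $22$ & $32$ & $42$ & $62$\\
        & upper bound \cite{LS} & $160$ & $258$ & $363$ & $587$\\
  \addlinespace
  $k=20$ & lower bound \cite{DWTLB,LS} & $135$ & $192$ & $267$ & $382$\\
        & Theorem~\ref{thm:main} & $152$ & $219$ & $285$ & $418$\\
        & upper bound \cite{LS} & $1751$ & $2785$ & $3879$ & $6200$\\
  \bottomrule
\end{tabular}
\caption{Bounds on $m_k(n)$.}
\label{tab:numbers}
\end{table}

Theorem~\ref{thm:main} comes from an inequality about a single finite set
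$P\subset F^k$.  Say that $x\in P$ is \emph{hidden} in the direction $d$ if
$y\cdot d=x\cdot d$ for some other point $y\in P$, and let
\[
  \kappa_D(P)\;:=\;\frac1{|P|}\,
  \#\{(x,j): x\in P\text{ is hidden in the direction }d_j\}
\]
be the average number of directions in which a point is hidden.

\begin{theorem}[Hidden points]
\label{thm:hidden}
Let $D$ be an algebraically independent list in $F^k$, of any length.  Every set
$P\subset F^k$ of $N\ge2$ points has
\[
  \kappa_D(P)\;\le\;k\log_2N-1 .
\]
\end{theorem}

The same proof gives an explicit sequence, which does not depend on $n$.  For an
integer $b\ge2$ put
\begin{equation}
\label{eq:exponents}
  a_{j,i}\;:=\;\sum_{l=1}^{i-1}b^{(k-1)j-l}\qquad(j\ge1,\ 1\le i\le k).
\end{equation}

\begin{theorem}[An explicit sequence]
\label{thm:explicit}
Let $d_j=(2^{a_{j,1}},\dots,2^{a_{j,k}})$.  Then $(d_1,\dots,d_m)$ separates
multisets of size $n$ in $\R^k$ whenever
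\[
  (1-1/b)^{k-1}\,m\;>\;k\log_2(2n)-1 .
\]
\end{theorem}

With $b=k$ it is enough that $m\ge ek\log_2(2n)$.  With $b=k=2$ the directions
are
\[
  (1,2),\ (1,4),\ (1,16),\ (1,256),\ \dots,
\]
and any $m>4\log_2(2n)-2$ will do.  For fixed $k$ and $b$ the coordinates that
are needed have $n^{O(1)}$ bits, so these directions are suited to exact
arithmetic and not to floating point.  A third consequence of the proof, for
list recovery, is Corollary~\ref{cor:codes}.

\paragraph{Lower bounds.}  The factor $k$ in Theorems~\ref{thm:main}
and~\ref{thm:hidden} cannot be lowered in the generality in which they are
stated.

\begin{theorem}[Sharpness]
\label{thm:sharp}
Let $k\ge2$.
\begin{enumerate}[label=(\alph*)]
\item Let $F$ have characteristic two and let $r\ge4$.  No algebraically
  independent list of $kr-1$ directions in $F^k$ separates multisets of size
  $2^{r-1}$.  So for these sizes Theorem~\ref{thm:main} cannot be improved by a
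  single direction.
\item Let $r\ge2$.  For every algebraically independent list $D$ of $kr$
  directions in $\R^k$ there is a set $P$ of $N=r2^r$ points with
  $\kappa_D(P)\ge kr-1$.  So over $\R$, Theorem~\ref{thm:hidden} is sharp to
  within $k\log_2\log_2N$.
\end{enumerate}
\end{theorem}

For exact separation over $\R$ we locate the leading constant but do not
determine it.  We do show that neither of the previous lower bounds has the
right constant.

\begin{theorem}[The leading constant]
\label{thm:limit}
For every $k\ge2$ the limit $\gamma_k:=\lim_{n\to\infty}m_k(n)/\log_2n$ exists,
and
\[
  k-1\;<\;\gamma_k\;\le\;k .
\]
Moreover $\gamma_2>5/\log_212$.
\end{theorem}

\subsection{Method}

The proofs in \cite{MPS,HS,LS} look for spanning trees with disjoint sets of
colours in a graph formed by the coincidences among projections.  The trees are
found by sampling colours at random, and this is where $\log\log n$ enters.  We
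use no such trees.

To see the idea, take a direction $(1,t)$ in the plane, and think of the
coordinates of the points as power series in $t$.  Two points with the same
projection differ by a vector $(-tw,w)$.  If we read their expansions from the
lowest order upwards, we therefore see the points differ \emph{before} we see
their first coordinates differ.  There are two steps.
\begin{itemize}[leftmargin=*,itemsep=2pt]
\item \emph{Entropy} (Section~\ref{sec:entropy}).  We give a random point of $P$
  a potential of at most $k\log_2N-1$.  It is the sum of the entropies of $k-1$
  coordinates and of the whole point, less a correction of at most one bit.
  When the expansion is cut into an early and a late part, the potentials of the
  two parts add up to no more than that of the whole.  The loss is at least the
  proportion of points that are paired off across the cut in the way just
  described.
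\item \emph{Valuations} (Section~\ref{sec:valuations}).  We give each direction
  its own scales, and cut at every scale in turn.  Each direction in which a
  point is hidden is then charged to one of the cuts, and the potential never
  becomes negative.
\end{itemize}

The model for Theorem~\ref{thm:hidden} is the edge-isoperimetric inequality for
the cube and its proof from Han's inequality \cite{Han}.  Alon, Buci\'c and
Sauermann \cite{ABS} proved a bound of the same shape, $\frac k2N\log_2N$, for
unit distances in a typical norm on $\R^k$.  Expanding points in powers of a
transcendental number is familiar from sums of dilates \cite{KL}.  Entropy was
used for list recovery by Brakensiek, Chen, Dhar and Zhang \cite{BCDZ}, through
Brascamp--Lieb inequalities, and $2$-adic valuations were used for X-rays by
Alpers \cite{Alpers}, to bound ranks of moment matrices.  Our lower bounds are
variations on the cube and product constructions of \cite{BL,MPS,LS}.

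\paragraph{Organisation.}  Section~\ref{sec:prelim} contains two reductions and
the facts that we need about products.  Section~\ref{sec:lower} proves
Theorems~\ref{thm:sharp} and~\ref{thm:limit}.  Sections~\ref{sec:entropy}
and~\ref{sec:valuations}, which do not depend on Section~\ref{sec:lower}, prove
Theorems~\ref{thm:main}--\ref{thm:explicit}.  Section~\ref{sec:codes} treats
finite fields, and Section~\ref{sec:open} lists what remains open.

\section{Preliminaries}
\label{sec:prelim}

Throughout, lists of directions are nonempty and $\log$ means $\log_2$.

\begin{lemma}[From pairs to hidden points]
\label{lem:pair}
If a list $D$ of $m$ directions does not separate multisets of size $n$, then
there is a set $P$ with $2\le|P|\le2n$ and $\kappa_D(P)=m$.
\end{lemma}

\begin{proof}
Let $X\ne Y$ have size $n$ and equal projections, let $\nu(x)$ be the
multiplicity of $x$ in $X$ minus its multiplicity in $Y$, and let $P$ be the
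support of $\nu$.  The integers $\nu(x)$ sum to zero on each hyperplane
$x\cdot d_j=c$, so no such hyperplane contains exactly one point of $P$.
\end{proof}

\begin{lemma}[Passing to a subfield]
\label{lem:descent}
Let $K$ be an infinite subfield of $F$ that contains the coordinates of $D$.
For every finite $P\subset F^k$ there is $P'\subset K^k$ with $|P'|=|P|$ and
$\kappa_D(P')\ge\kappa_D(P)$.
\end{lemma}

\begin{proof}
The coordinates of the points of $P$ span a finite-dimensional vector space over
$K$.  As $K$ is infinite, some $K$-linear functional $\lambda$ on this space
takes different values on different coordinates.  Apply $\lambda$ to each
coordinate of each point.  The points stay distinct, and
$\lambda(x)\cdot d_j=\lambda(x\cdot d_j)$, so equal projections stay equal.
\end{proof}

For each $j$ we fix a permutation $\sigma_j$ of $P$ that permutes cyclically
the points on each hyperplane $x\cdot d_j=c$.  Then
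\begin{equation}
\label{eq:sigma}
  (x-\sigma_jx)\cdot d_j=0,\qquad
  \sigma_jx\ne x\iff x\text{ is hidden in the direction }d_j .
\end{equation}

\paragraph{Signed multisets.}  As in \cite{LS}, a \emph{signed multiset} is a
finitely supported function $\nu:\R^k\to\Z$, with norm
$\norm\nu=\sum_x|\nu(x)|$.  It is \emph{silent} for $D$ if it sums to zero on
every hyperplane $x\cdot d_j=c$.  We use two elementary facts from
\cite[Lemmas~2.1--2.3]{LS}; see also \cite[Lemma~4.1]{MPS}.  First, $D$
separates multisets of size $n$ exactly when every nonzero silent $\nu$ has
$\norm\nu>2n$.  Second, the convolution of two nonzero signed multisets is
nonzero, has norm at most the product of their norms, and is silent for every
direction for which either factor is.

Let $S(m)$ be the least integer such that every list of $m$ directions in
$\R^k$ has a nonzero silent signed multiset of norm at most $S(m)$.  The
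function $S$ is nondecreasing, and
\begin{equation}
\label{eq:S}
  S(k-1)=2,\qquad S(m+m')\le S(m)S(m'),\qquad
  m_k(n)=\min\{m:S(m)>2n\}.
\end{equation}
The first equality holds because any $k-1$ directions have a common nonzero
normal.  For $k=2$ we also use the bound $S(5)\le12$ of \cite[Lemma~3.3]{LS}.

\section{Lower bounds}
\label{sec:lower}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}(a)]
Call a vector of $\F_2^r$ \emph{odd} or \emph{even} according to the parity of
its number of ones.  Take seven of the eight odd vectors in the span of
$e_1,\dots,e_4$, together with $e_l$ and $e_l+e_1+e_2$ for $5\le l\le r$.  These
are $2r-1$ distinct odd vectors.  We claim that a subspace $L$ of dimension
$\rho\ge1$ contains at most $2\rho-1$ of them.  For $r=4$ this is clear if
$\rho=4$, and if $\rho\le3$ then $L$ has at most $2^{\rho-1}\le2\rho-1$ odd
vectors.  For $r>4$ we use induction.  We may assume that $\rho\ge2$ and that $L$
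is not contained in $\F_2^{r-1}$.  Then $L\cap\F_2^{r-1}$ has dimension
$\rho-1$, so it contains at most $2\rho-3$ of the vectors, and only two of the
vectors lie outside $\F_2^{r-1}$.

Append $k-2$ copies of the standard basis.  This gives odd vectors
$\alpha_1,\dots,\alpha_m$, with $m=kr-1$, of which at most $k\rho-1$ lie in any
subspace of dimension $\rho\ge1$.  For $v_1,\dots,v_r\in F^k$ and
$\alpha\in\F_2^r$, let $v(\alpha)$ be the sum of those $v_l$ for which the
$l$-th entry of $\alpha$ is $1$.  In characteristic two, $v$ is additive.  The
equations
\begin{equation}
\label{eq:char2}
  v(\alpha_j)\cdot d_j=0\qquad(1\le j\le m)
\end{equation}
have $m+1$ unknowns, so they have a nonzero solution $v$.

This $v$ is injective.  Indeed, let $\alpha_0\ne0$.  By Edmonds' theorem
\cite{Edmonds}, a list of vectors can be split into $k$ independent lists if
each sublist has at most $k$ times as many members as its rank.  So the $kr$
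vectors $\alpha_0,\dots,\alpha_m$ split into $k$ bases.  Add the equation
$v(\alpha_0)\cdot d_0=0$ to \eqref{eq:char2}.  The determinant of the resulting
square system is a polynomial in $d_0,\dots,d_m$ over $\F_2$, linear in $d_0$.
It is not the zero polynomial: if we put $d_j=e_i$ whenever $\alpha_j$ is in the
$i$-th basis, the system has only the zero solution.  (This specialisation is the
one used for trees in \cite{HS}.)  Hence for our algebraically independent
$d_1,\dots,d_m$ some $d_0$ makes the determinant nonzero, and so
$v(\alpha_0)\ne0$.

The images under $v$ of the even and of the odd vectors are thus disjoint sets
of $2^{r-1}$ points.  By \eqref{eq:char2}, the bijection
$v(\alpha)\mapsto v(\alpha+\alpha_j)$ between them preserves the projection on
$d_j$.
\end{proof}

Over $\R$ we imitate this example, with a long arithmetic progression in the
role of a subgroup.

\begin{proof}[Proof of Theorem~\ref{thm:sharp}(b)]
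Split $D$ into groups $G_1,\dots,G_r$ of $k-1$ directions and $r$ further
directions $c_1,\dots,c_r$.  Let $K$ be the field generated by the coordinates
of the groups.  Choose nonzero $u_l\in K^k$ orthogonal to $G_l$, and
$w\in\Q^k\setminus\{0\}$ parallel to none of the $u_l$.  Put
\[
  v_l:=\lambda_lu_l,\qquad\lambda_l:=\frac{w\cdot c_l}{u_l\cdot c_l},
\]
so that $v_l$ is orthogonal to $G_l$ and $v_l-w$ is orthogonal to $c_l$.  Each
$\lambda_l$ is a nonconstant rational function over $K$ of its own set of
variables, the coordinates of $c_l$.  So $1,\lambda_1,\dots,\lambda_r$ are
linearly independent over $K$, and therefore $w,v_1,\dots,v_r$ are linearly
independent over $\Q$.  The set
\[
  P:=\Bigl\{\,aw+\sum_l\eps_lv_l\;:\;a\in\{0,\dots,r-1\},\ \eps\in\{0,1\}^r\Bigr\}
\]
thus has $r2^r$ points.  For a direction of $G_l$, changing $\eps_l$ pairs off
all the points.  For $c_l$, adding $v_l-w$ pairs the points that have
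$\eps_l=0$, $a\ge1$ with those that have $\eps_l=1$, $a\le r-2$, and this covers
a proportion $1-1/r$ of $P$.  So $\kappa_D(P)\ge(k-1)r+(r-1)$.
\end{proof}

\begin{remark}[The threshold for approximate separation]
\label{rem:approx}
Split this $P$ by the parity of $\sum_l\eps_l$.  We get disjoint sets of
$n=r2^{r-1}$ points whose projections on each of $(1-o(1))\,k\log n$ directions
have a proportion $1-o(1)$ of their entries in common.  Conversely, for disjoint
sets $X,Y$ of $n$ points, Theorem~\ref{thm:hidden} applied to $X\cup Y$ gives
\[
  \sum_j|\pi_{d_j}X\cap\pi_{d_j}Y|\;\le\;n\bigl(k\log(2n)-1\bigr).
\]
So for algebraically independent real lists, $k\log n$ is asymptotically the
number of directions beyond which the projections of disjoint sets must differ
in a fixed proportion of their entries.
\end{remark}

Theorem~\ref{thm:limit} rests on the fact that a long enough product can always
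be made to cancel.  For three factors of norm two this device appears in
\cite[Section~4]{MPS} and \cite[Theorem~1.2]{LS}.

\begin{lemma}[Every product can be improved]
\label{lem:cancel}
For every $m\ge1$ we have $S\bigl((2k+1)m\bigr)<S(m)^{2k+1}$.
\end{lemma}

\begin{proof}
Split a list of $(2k+1)m$ directions into $2k+1$ lists of $m$, with nonzero
silent signed multisets $\nu_1,\dots,\nu_{2k+1}$ of norm at most $S(m)$.  Each
$\nu_i$ sums to zero, so there are points with $\nu_i(x_i)>0>\nu_i(y_i)$.  The
space
\[
  R_0:=\Bigl\{\lambda\in\R^{2k+1}:\sum_i\lambda_i(x_i-y_i)=0\Bigr\}
\]
has dimension at least $k+1$.  It contains a vector whose support has odd size.
To see this, let $I_t$ be the union of the supports of the vectors of $R_t$,
which is itself the support of some vector of $R_t$.  Let $R_{t+1}$ consist of
the vectors of $R_t$ that vanish at one chosen index of $I_t$.  The dimension
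drops by one at each step, so $I_0\supsetneq\dots\supsetneq I_k\ne\emptyset$.
These $k+1$ sets have different sizes, and only $k$ of the numbers
$1,\dots,2k+1$ are even.

Take $\lambda\in R_0$ whose support $I$ has odd size, and dilate $\nu_i$ by
$\lambda_i$ for each $i\in I$.  This changes neither its norm nor its silence.
In the expansion of the convolution of these $|I|$ factors, the terms at
$\sum_{i\in I}\lambda_ix_i$ and at $\sum_{i\in I}\lambda_iy_i$ lie at the same
point and have opposite signs.  So this convolution has norm less than
$S(m)^{|I|}$.  Convolving it with the remaining $\nu_i$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:limit}]
By \eqref{eq:S} and Fekete's lemma, $\frac1m\log S(m)$ tends to its infimum
$\mu$.  Theorem~\ref{thm:main} and \eqref{eq:S} give
$S(\lfloor k\log(2n)\rfloor)>2n$, so $\mu\ge1/k$.  The formula for $m_k(n)$ in
\eqref{eq:S} now shows that $m_k(n)/\log n\to1/\mu\le k$.  By
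Lemma~\ref{lem:cancel} the infimum is not attained, so
\[
  \gamma_k\;>\;\frac m{\log S(m)}\qquad\text{for every }m\ge1 .
\]
Take $m=k-1$, and for $k=2$ take also $m=5$.
\end{proof}

\section{Upper bounds from entropy}
\label{sec:entropy}

In this section random variables are functions on a finite set $\Omega$ with the
uniform probability measure $\PP$, and $H$ is Shannon entropy in bits.  Let
$h(x)=-x\log x-(1-x)\log(1-x)$, and put
\[
  g(x):=h\bigl(\min\{x,\tfrac12\}\bigr)\qquad(x\ge0).
\]
The function $g$ is continuous, concave and nondecreasing, it is differentiable
for $x>0$, and $\min\{2x,1\}\le g(x)\le1$.  For a random variable $A$ define
\[
  \varphi(A):=g\Bigl(1-\max_a\PP(A=a)\Bigr),\qquad
  \psi(A):=H(A)-\varphi(A).
\]
One may think of $\varphi(A)$ as the first bit of the entropy of $A$, and of
$\psi(A)$ as the rest.  Conditional versions are defined as for entropy:
$\varphi(A\mid B)=\sum_b\PP(B=b)\,\varphi(A\mid B=b)$, and likewise for $\psi$.
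Clearly $\varphi(A)\le\varphi(B)$ if $A$ is a function of $B$, and
$\psi(A)=\log N-1$ if $A$ is uniform on $N\ge2$ values.

\begin{lemma}
\label{lem:concave}
The quantity $\psi(A)$ is a nonnegative concave function of the law of $A$.
Consequently, if $Z$ is a function of $U$, then for every $V$,
\[
  H(V\mid Z)-H(V\mid U)\;\ge\;\varphi(V\mid Z)-\varphi(V\mid U).
\]
\end{lemma}

\begin{proof}
Write $p_a=\PP(A=a)$.  We claim that
\begin{equation}
\label{eq:variational}
  \psi(A)+1\;=\;\min\Bigl\{\sum_ap_a\log\frac1{q_a}\;:\;
  0\le q_a\le\tfrac12,\ \sum_aq_a\le1\Bigr\},
\end{equation}
where terms with $p_a=0$ are omitted.  If every $p_a\le\frac12$, then
$\varphi(A)=1$, and this is Gibbs' inequality, with equality at $q=p$.
Otherwise $p_{a_0}=1-\eps>\frac12$ for some $a_0$.  Put $\theta=q_{a_0}$.  By
Gibbs' inequality for the other values, the sum in \eqref{eq:variational} is at
least
\[
  H(A)-h(\eps)+(1-\eps)\log\frac1\theta+\eps\log\frac1{1-\theta}.
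\]
The sum of the last two terms decreases in $\theta$ on $(0,\frac12]$ and equals
$1$ at $\theta=\frac12$.  Equality holds for $q_{a_0}=\frac12$ and
$q_a=p_a/(2\eps)$ at the other values with $p_a>0$.  This proves
\eqref{eq:variational}.

The right side of \eqref{eq:variational} is at least $1$, and it is a minimum of
linear functions of $p$.  So $\psi$ is nonnegative and concave.  Concavity gives
$\psi(V\mid Z)\ge\psi(V\mid U)$, which is the stated inequality.
\end{proof}

\begin{lemma}
\label{lem:g}
\begin{enumerate}[label=(\alph*)]
\item For $0\le c<1$ and $0\le x\le y$,
  \[
    g(c+y)-g(c+x)\;\le\;(1-c)\Bigl[g\Bigl(\frac y{1-c}\Bigr)
    -g\Bigl(\frac x{1-c}\Bigr)\Bigr].
  \]
\item For $x,y\ge0$ we have $g(x)+g(y)-g(x+y)\ge\min\{2x,2y,1\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a)~It is enough that $g'(c+s)\le g'\bigl(s/(1-c)\bigr)$ for $s>0$.  If
$s\le1-c$ this follows from concavity, since then $s/(1-c)\le c+s$.  If $s>1-c$,
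both derivatives are zero.

(b)~By concavity the left side is nondecreasing in each variable.  So it is
enough to show that $2g(t)-g(2t)\ge2t$ for $t=\min\{x,y,\frac12\}$.  Suppose that
$t\le\frac14$.  The indicators of two disjoint events of probability $t$ have
joint entropy $h(2t)+2t$, and this is at most $2h(t)$, as required.  On
$[\frac14,\frac12]$ the function $2g(t)-g(2t)-2t=2h(t)-1-2t$ is concave.  It is
nonnegative at $\frac14$ by the previous case, and it is zero at $\frac12$.
\end{proof}

The next lemma is the main step.  In its application $W$ is a point known to
some precision, $U$ is the same point known to a lower precision, and $V$ and
$Z$ are one coordinate of $W$ and of $U$.

\begin{lemma}[Splitting]
\label{lem:split}
Let $U$ and $V$ be functions of a random variable $W$, and let $Z$ be both a
function of $U$ and a function of $V$.  Let $E\subseteq\Omega$, and let
$\sigma:E\to\Omega$ be an injection such that, for every $\omega\in E$,
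\[
  U(\sigma\omega)\ne U(\omega),\qquad Z(\sigma\omega)=Z(\omega),\qquad
  V(\sigma\omega)\ne V(\omega).
\]
Then
\[
  H(V)+\psi(W)\;\ge\;\bigl[H(Z)+\psi(U)\bigr]
  +\bigl[H(V\mid U)+\psi(W\mid U)\bigr]+\PP(E).
\]
\end{lemma}

\begin{proof}
We have $H(V)=H(Z)+H(V\mid Z)$ and $H(W)=H(U)+H(W\mid U)$.  So the left side
exceeds the sum of the two brackets by
\[
  H(V\mid Z)-H(V\mid U)+\varphi(U)+\varphi(W\mid U)-\varphi(W).
\]
By Lemma~\ref{lem:concave} this is at least
\[
  G\;:=\;\varphi(V\mid Z)+\varphi(U)-\varphi(W)
  +\bigl[\varphi(W\mid U)-\varphi(V\mid U)\bigr],
\]
and we shall show that $G\ge\PP(E)$.  The bracket in $G$ is an average of
nonnegative terms, one for each value of $U$, because $V$ is a function of $W$.

For each value $z$ of $Z$ put
\[
  E_z:=E\cap\{Z=z\},\qquad p_z:=\PP(Z=z),\qquad
  \eta_z:=\min_v\PP(Z=z,\,V\ne v).
\]
For any $v$ and any $\omega\in E_z$, at least one of $\omega$ and $\sigma\omega$
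lies in $\{Z=z,\,V\ne v\}$.  Since $\sigma$ is injective, this gives
\begin{equation}
\label{eq:Ez}
  \PP(E_z)\;\le\;\min\{2\eta_z,\,p_z\}\;\le\;p_z\,g(\eta_z/p_z).
\end{equation}
The right sides add up to $\varphi(V\mid Z)$.

\emph{No value of $U$ has probability above $\frac12$.}  Then
$\varphi(U)=1\ge\varphi(W)$, so $G\ge\varphi(V\mid Z)\ge\PP(E)$ by
\eqref{eq:Ez}.

\emph{Some value $u_0$ has probability $1-\eps>\frac12$.}  Let $z_0$ be the
value of $Z$ on $\{U=u_0\}$, and write $p=p_{z_0}$ and $\eta=\eta_{z_0}$.  Put
\[
  \delta:=\min_w\PP(U=u_0,\,W\ne w),\qquad
  \delta':=\min_v\PP(U=u_0,\,V\ne v).
\]
Then $\delta'\le\delta$ and $\delta'\le\eta$, while $\varphi(U)=g(\eps)$ and
$\varphi(W)\le g(\eps+\delta)$.  Keeping only the term of $u_0$ in the bracket,
and using Lemma~\ref{lem:g}(a) with $c=\eps$, we get
\[
  \varphi(W\mid U)-\varphi(V\mid U)
  \;\ge\;(1-\eps)\Bigl[g\Bigl(\frac\delta{1-\eps}\Bigr)
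  -g\Bigl(\frac{\delta'}{1-\eps}\Bigr)\Bigr]
  \;\ge\;g(\eps+\delta)-g(\eps+\eta).
\]
Hence
\begin{equation}
\label{eq:G}
  G\;\ge\;\varphi(V\mid Z)+g(\eps)-g(\eps+\eta).
\end{equation}
Let $\zeta:=\PP(Z=z_0,\,U\ne u_0)$, so that $\eps=(1-p)+\zeta$.
Lemma~\ref{lem:g}(a) with $c=1-p$ gives
\[
  g(\eps+\eta)-g(\eps)\;\le\;
  p\Bigl[g\Bigl(\frac{\zeta+\eta}p\Bigr)-g\Bigl(\frac\zeta p\Bigr)\Bigr].
\]
We substitute this in \eqref{eq:G}, use \eqref{eq:Ez} for $z\ne z_0$, and apply
Lemma~\ref{lem:g}(b):
\begin{align*}
  G&\;\ge\;\sum_{z\ne z_0}\PP(E_z)
  +p\Bigl[g\Bigl(\frac\eta p\Bigr)+g\Bigl(\frac\zeta p\Bigr)
  -g\Bigl(\frac{\zeta+\eta}p\Bigr)\Bigr]\\
  &\;\ge\;\sum_{z\ne z_0}\PP(E_z)+\min\{2\eta,\,2\zeta,\,p\}.
\end{align*}
Finally, for $\omega\in E_{z_0}$ at least one of $\omega$ and $\sigma\omega$ lies
in $\{Z=z_0,\,U\ne u_0\}$, so $\PP(E_{z_0})\le2\zeta$.  Together with
\eqref{eq:Ez} this shows that the minimum is at least $\PP(E_{z_0})$.
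\end{proof}

\section{Upper bounds from valuations}
\label{sec:valuations}

Let $K$ be a field with a valuation $\ord:K\to\Z\cup\{\infty\}$.  Thus
$\ord(xy)=\ord x+\ord y$ and $\ord(x+y)\ge\min\{\ord x,\ord y\}$, and only $0$
has order $\infty$.  If a sum vanishes, no term has strictly smaller order than
all the others.  For $x\in K^k$ put $\ord x:=\min_i\ord x_i$.  All our upper
bounds follow from one proposition.

\begin{proposition}
\label{prop:valued}
Let $b\ge2$, and let $D$ be a list of $m$ directions in $K^k$ whose coordinates
satisfy $\ord d_{j,i}=a_{j,i}$, with $a_{j,i}$ as in \eqref{eq:exponents}.  Then
every set $P\subset K^k$ of $N\ge2$ points has
\[
  (1-1/b)^{k-1}\,\kappa_D(P)\;\le\;k\log N-1 .
\]
\end{proposition}

Fix $P$, and let $\xi$ be a uniformly random point of $P$.  For $t\in\Z$, let
$\xi^t$ be the coset of $\xi$ modulo the subgroup $\{x\in K^k:\ord x\ge t\}$, and
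let $\xi_i^t$ be the coset of the coordinate $\xi_i$ modulo
$\{x\in K:\ord x\ge t\}$.  For $s\le t$, the variable $\xi^s$ is a function of
$\xi^t$.  A \emph{window} is an interval $J=[s,t)$ of integers, and its
\emph{potential} is
\[
  \Psi(J)\;:=\;\sum_{i=1}^{k-1}H(\xi_i^t\mid\xi^s)+\psi(\xi^t\mid\xi^s).
\]
It is nonnegative by Lemma~\ref{lem:concave}.  Let
$T:=\{\ord(x-y):x,y\in P,\ x\ne y\}$, a finite set.  If $J$ misses $T$, then
$\xi^s$ determines $\xi^t$, and $\Psi(J)=0$.  If $J$ contains $T$, then $\xi^s$
is constant and $\xi^t$ determines $\xi$, so
\begin{equation}
\label{eq:total}
  \Psi(J)\;\le\;(k-1)\log N+(\log N-1)\;=\;k\log N-1 .
\end{equation}

\begin{lemma}[Cutting a window]
\label{lem:cut}
Let a window $J$ be partitioned into windows $J_1,\dots,J_l$.  Let $1\le i<k$,
and let $\sigma$ be a permutation of $P$.  Let $E$ be the set of $x\in P$ for
which, with $w=x-\sigma x$, the numbers $\ord w$ and $\ord w_i$ both lie in $J$
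but lie in different parts.  Then
\[
  \Psi(J)\;\ge\;\Psi(J_1)+\dots+\Psi(J_l)+|E|/N .
\]
\end{lemma}

\begin{proof}
We always have $\ord w\le\ord w_i$.  So the general case follows from the case
$l=2$ by cutting off the lowest part repeatedly.  Let $J_1=[r,s)$ and
$J_2=[s,t)$.  Then $x\in E$ means that
\[
  r\le\ord w<s\le\ord w_i<t .
\]
Let $\Omega\subseteq P$ be the set of points with a given value of $\xi^r$.  For
$x\in E\cap\Omega$, the point $\sigma x$ is also in $\Omega$.  It has a
different value of $\xi^s$ from $x$, the same value of $\xi_i^s$, and a
different value of $\xi_i^t$.  So Lemma~\ref{lem:split} applies on $\Omega$, with
\[
  W=\xi^t,\qquad U=\xi^s,\qquad V=\xi_i^t,\qquad Z=\xi_i^s .
\]
For each of the other coordinates $i'<k$ we have, again on $\Omega$,
\[
  H(\xi_{i'}^t)\;=\;H(\xi_{i'}^s)+H(\xi_{i'}^t\mid\xi_{i'}^s)
  \;\ge\;H(\xi_{i'}^s)+H(\xi_{i'}^t\mid\xi^s).
\]
Add these inequalities to that of Lemma~\ref{lem:split}, and average over the
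value of $\xi^r$.  As $\xi^s$ determines $\xi^r$, the result is
$\Psi(J)\ge\Psi(J_1)+\Psi(J_2)+|E|/N$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:valued}]
Put $M:=(k-1)m$ and fix an offset $\theta\in\{0,\dots,b^M-1\}$.  For
$0\le s\le M$, let $\J_s$ be the partition of $\Z$ into the windows
$[\theta+qb^s,\,\theta+(q+1)b^s)$ with $q\in\Z$, and let
\[
  \Sigma_s:=\sum_{J\in\J_s}\Psi(J).
\]
Only finitely many terms are nonzero.  We have $\Sigma_0\ge0$.  Applying
Lemma~\ref{lem:cut} to a union of consecutive windows of $\J_M$ that contains
$T$, and then \eqref{eq:total}, gives $\Sigma_M\le k\log N-1$.

\emph{One scale for each direction and coordinate.}  For $1\le j\le m$ and
$1\le i\le k$ put $s(j,i):=(k-1)j+1-i$.  As $(j,i)$ runs over the pairs with
$i<k$, the number $s(j,i)$ takes each of the values $1,\dots,M$ once.  Take
$\sigma_j$ as in \eqref{eq:sigma}.  For $i<k$, let $E_{j,i}$ be the set of
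$x\in P$ for which, with $w=x-\sigma_jx$, the numbers $\ord w$ and $\ord w_i$
lie in the same window of $\J_{s(j,i)}$ but in different windows of
$\J_{s(j,i)-1}$.  Lemma~\ref{lem:cut}, summed over the windows of $\J_{s(j,i)}$,
gives $\Sigma_{s(j,i)}-\Sigma_{s(j,i)-1}\ge|E_{j,i}|/N$.  So for every $\theta$,
\begin{equation}
\label{eq:telescope}
  \frac1N\sum_{j=1}^m\sum_{i=1}^{k-1}|E_{j,i}|\;\le\;\Sigma_M-\Sigma_0
  \;\le\;k\log N-1 .
\end{equation}

\emph{A hidden point is usually counted.}  Now let $\theta$ be uniformly random.
Suppose that $x$ is hidden in the direction $d_j$.  We shall show that $x$ lies
in some $E_{j,i}$ with probability at least $(1-1/b)^{k-1}$.  Taking
expectations in \eqref{eq:telescope} then proves the proposition.

Let $w=x-\sigma_jx\ne0$ and $\tau=\ord w$.  For $1\le i\le k$ put
$L_i:=b^{s(j,i)}$, so that $a_{j,i+1}-a_{j,i}=L_{i+1}$ for $i<k$ by
\eqref{eq:exponents}.  Let $[R_i-L_i,R_i)$ be the window of $\J_{s(j,i)}$ that
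contains $\tau$.  Then $\tau<R_i\le\tau+L_i$, and $R_i-\tau-1$ is the least
nonnegative residue of $\theta-\tau-1$ modulo $L_i$.  Therefore
\[
  R_i=R_{i+1}+c_iL_{i+1}\qquad(1\le i<k),
\]
where $c_1,\dots,c_{k-1}$ are digits, in different places, of the base-$b$
expansion of the residue of $\theta-\tau-1$ modulo $b^M$.  These digits are
independent and uniform, so with probability $(1-1/b)^{k-1}$ none of them is
zero.  Assume this.  Then
\begin{equation}
\label{eq:monotone}
  R_1+a_{j,1}\;\ge\;R_2+a_{j,2}\;\ge\;\dots\;\ge\;R_k+a_{j,k}.
\end{equation}

Let $i$ be the least index with $\ord w_i<R_i$.  There is one, because some
coordinate of $w$ has order $\tau$.  For $i'<i$, \eqref{eq:monotone} gives
\[
  \ord(d_{j,i'}w_{i'})\;\ge\;a_{j,i'}+R_{i'}\;\ge\;a_{j,i}+R_i
  \;>\;\ord(d_{j,i}w_i).
\]
Since $w\cdot d_j=0$, some index $i''>i$ must have
$\ord(d_{j,i''}w_{i''})\le\ord(d_{j,i}w_i)$.  Hence $i<k$, and
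\[
  \ord w_i\;\ge\;\ord w_{i''}+a_{j,i''}-a_{j,i}\;\ge\;\tau+L_{i+1}
  \;\ge\;R_{i+1}.
\]
So $R_{i+1}\le\ord w_i<R_i$.  As $s(j,i+1)=s(j,i)-1$, this says that
$x\in E_{j,i}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hidden}]
Let $K$ be the subfield of $F$ generated by the coordinates of $D$.  It is a
field of rational functions in the $mk$ variables $d_{j,i}$, and by
Lemma~\ref{lem:descent} we may assume that $P\subset K^k$.  For any $b\ge2$,
give $d_{j,i}$ the weight $a_{j,i}$, and let the order of a nonzero polynomial
be the least weight of a monomial in it.  This extends to a valuation on $K$, to
which Proposition~\ref{prop:valued} applies.  Neither $D$ nor $P$ depends on $b$,
so we may let $b\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If an algebraically independent list of $m$ directions does not separate
multisets of size $n$, then Lemma~\ref{lem:pair} and Theorem~\ref{thm:hidden}
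give $m\le k\log(2n)-1<\lfloor k\log(2n)\rfloor$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:explicit}]
If the list does not separate, Lemmas~\ref{lem:pair} and~\ref{lem:descent} give
$P\subset\Q^k$ with $2\le|P|\le2n$ and $\kappa_D(P)=m$.
Proposition~\ref{prop:valued}, for the $2$-adic valuation on $\Q$, then gives
$(1-1/b)^{k-1}m\le k\log(2n)-1$.
\end{proof}

\begin{remark}[Weighted points]
The proof of Lemma~\ref{lem:pair} does not need the multiplicities to be
integers.  So in $\R^k$ the lists of Theorems~\ref{thm:main}
and~\ref{thm:explicit} also determine every signed measure with at most $n$
atoms, among all such measures, from its projections.
\end{remark}

\section{Finite fields and list recovery}
\label{sec:codes}

Over a large finite field, random vectors can take the place of algebraically
independent ones.  We pass from one to the other as in \cite{HS}, by a union
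bound over determinants.

\begin{lemma}
\label{lem:finite}
Let $N\ge2$, and let $d_1,\dots,d_m$ be independent and uniform in $\F_q^k$.
With probability at least $1-kN^2(N!)^m/q$, every $P\subseteq\F_q^k$ with
$2\le|P|\le N$ has $\kappa_D(P)\le k\log|P|-1$.
\end{lemma}

\begin{proof}
By \eqref{eq:sigma}, a set of $s$ points that violates the bound gives a
solution in distinct points $x_1,\dots,x_s$ of a system
\[
  (x_a-x_{\sigma_j(a)})\cdot d_j=0\qquad(1\le a\le s,\ 1\le j\le m),
\]
where the permutations $\sigma_j$ together move more than $s(k\log s-1)$ points.
There are at most $N(N!)^m$ such systems.  Fix one, and first treat the
coordinates of the directions as indeterminates over the prime field.  Let
$\rho\le kN$ be its rank over the resulting field of rational functions.  By
Theorem~\ref{thm:hidden}, every solution over that field has two equal points.
The field is infinite, so a single equation $x_a=x_{a'}$ with $a\ne a'$ holds on
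the whole space of solutions.  Thus appending $x_a=x_{a'}$ to the system leaves
its rank at $\rho$.

Choose a nonzero $\rho\times\rho$ minor of the original system.  It has degree
$\rho$, so by the Schwartz--Zippel lemma it vanishes at the random list with
probability at most $kN/q$.  Where it does not vanish, the original system has
rank at least $\rho$ and the enlarged one has rank at most $\rho$, so every
solution has $x_a=x_{a'}$.  A union bound completes the proof.
\end{proof}

A code in $\F_q^m$ is \emph{$(\alpha,\ell,L)$-list recoverable} if, for any sets
$A_1,\dots,A_m$ of $\ell$ symbols each, at most $L$ codewords have their $j$-th
symbol in $A_j$ for at least $(1-\alpha)m$ values of $j$.  Hair and Sahai
\cite[Theorem~1.1]{HS} proved that a random linear code of fixed dimension over
a large prime field achieves $L=\frac{1+\eps}{1-\alpha}\ell$ for all
$\ell\le2^{\delta m/\log m}$.  They also showed that no linear code of dimension
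at least two over a large prime field does so for $\ell\ge2^{cm}$
\cite[Theorem~1.2]{HS}.  Here $\delta$ and $c$ are positive constants.  The
following removes the factor $\log m$ between these exponents.

\begin{corollary}[List recovery]
\label{cor:codes}
Fix $k\ge2$, $m\ge1$ and $\alpha,\eps\in(0,1)$, and put
\[
  C:=\frac{1+\eps}{1-\alpha},\qquad\delta:=\frac\eps{Ck}.
\]
Let $d_1,\dots,d_m$ be independent and uniform in $\F_q^k$.  With probability
tending to one as $q\to\infty$, the code
$\{(x\cdot d_1,\dots,x\cdot d_m):x\in\F_q^k\}$ is $(\alpha,\ell,C\ell)$-list
recoverable for every $\ell\ge1$ with $C\ell+1\le2^{\delta m}$.
\end{corollary}

\begin{proof}
We may assume that some such $\ell$ exists, and that the conclusion of
Lemma~\ref{lem:finite} holds with $N=\lfloor2^{\delta m}\rfloor$.  If recovery
fails for $\ell$, there is a set $P$ of $s=\lfloor C\ell\rfloor+1\le N$ points
$x$, each with $x\cdot d_j\in A_j$ for at least $(1-\alpha)m$ values of $j$.  For
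each $j$, all but at most $\ell$ of the points with $x\cdot d_j\in A_j$ are
hidden in the direction $d_j$.  So
\[
  \kappa_D(P)\;\ge\;(1-\alpha)m-\frac{m\ell}s\;>\;
  \Bigl(1-\alpha-\frac1C\Bigr)m\;=\;k\delta m\;\ge\;k\log s,
\]
which contradicts Lemma~\ref{lem:finite}.
\end{proof}

\section{Open questions}
\label{sec:open}

\begin{itemize}[leftmargin=*,itemsep=2pt]
\item What is $\gamma_k$?  We know that $1.394<\gamma_2\le2$, and we have not
  decided whether $\gamma_k<k$ for any $k$.  By Theorem~\ref{thm:sharp}(a) and
  Remark~\ref{rem:approx}, a proof of this for algebraically independent lists
  would have to use the characteristic of the field, and it would have to use
  that the projections agree in every entry and not just in most.  In the other
  direction, Lemma~\ref{lem:cancel} shows that no fixed example, multiplied by
  itself without cancellation, attains $\gamma_k$.
\item Are there $O(k\log n)$ integer directions that separate multisets of size
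  $n$ and whose coordinates have only $\mathrm{polylog}\,n$ bits?
\item Do $O(k\log N)$ perfect matchings on $N$ vertices always contain $k$ trees
  that span a common set of at least two vertices and have disjoint sets of
  colours?  This question from \cite[Section~7]{LS} was proposed as a route to
  $m_k(n)=O(k\log n)$.  Our proof takes another route and leaves it open.
\end{itemize}

\end{document}
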